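\documentclass[letterpaper,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\ttl}[1]{\mbox{}\textit{(#1):}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
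\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{\LARGE Closed-Form Universal Formulas for Safe Stabilization\\ under Any Number of Affine Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Control Lyapunov and control barrier functions express stability and safety as affine inequalities on the control input. For one inequality, Sontag's universal formula uses arithmetic and a square root to produce an admissible input that is real analytic in the data. This paper constructs a formula of the same kind for any number $q$ of inequalities and any number $m$ of inputs. The only assumption is strict compatibility, so the constraint normals may vanish or be linearly dependent. The formula is a weighted centroid of finitely many points, stays within any prescribed distance of the minimum-norm controller, and takes $O(q^{m+1})$ operations for fixed $m$. Much shorter formulas are given for a single input, with $q$ square roots, and for two constraints, with three. We prove that every formula of this kind needs at least $q$ square roots, so the single-input count is optimal. The formulas yield smooth safety filters, as well as safe stabilizing controllers that are continuous at the origin exactly when the small control property holds.
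\end{abstract}

\section{Introduction}
For a control-affine system, a control Lyapunov function (CLF)~\cite{FK} or a control barrier function (CBF)~\cite{AXGT} reduces a closed-loop requirement to one affine inequality on the input at each state. A task with a target, several obstacles, and actuator limits therefore produces a system of such inequalities. A feedback controller has to select one of its solutions as the state varies.

The usual selection is the solution of a quadratic program (QP). It can be written out piecewise, with one expression for each active set~\cite{BMDP,explicit}, but it is generally not differentiable and need not be locally Lipschitz~\cite{MAC}. This is an obstacle in designs that differentiate the controller, such as safe backstepping~\cite{backstep}.

Smooth selections exist by Artstein's partition-of-unity argument~\cite{Artstein,OC}. For a single inequality, Sontag~\cite{Sontag} replaced that argument by an explicit real analytic formula. Variants cover bounded inputs~\cite{LS} and safety filters with one CBF~\cite{COBA}.

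For several inequalities, three recent works are closest to this one. Wang and Krsti\'c~\cite{WK} give continuous, piecewise defined formulas for one CLF and one CBF with a scalar input. Mestres, Cort\'es, and Sontag~\cite{MCS} obtain a smooth selection for any number of strictly compatible constraints. It is defined implicitly, as the minimizer of a convex function, and they note that no closed form is available beyond one constraint. Ong, Cohen, Ames, and Cort\'es~\cite{OCAC}, extending~\cite{OC}, select a weighted centroid of the admissible set, which is a ratio of integrals. They prove smoothness when the normals are linearly independent apart from mirrored pairs~\cite[Thm.~IV.3]{OCAC}, and they treat two general constraints by blending Gaussian centroids~\cite[Prop.~IV.7]{OCAC}. Their independence hypothesis cannot simply be dropped, because the centroid can lose differentiability when one constraint overtakes another.

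Real algebraic geometry also bears on the question. Efroymson's theorem~\cite{Efroymson}, \cite[Sec.~8.8]{BCR} approximates continuous semialgebraic functions by analytic algebraic ones, and building such functions from square roots goes back to Mostowski~\cite{Mostowski}. We therefore do not claim the bare existence of such a selection as new. The issue here is to write one down and to bound its size.

\subsubsection*{Statement of Contributions}
The first and main contribution is an explicit universal formula for $q$ constraints $\ba+\bB\bu\le\zero$ on $\bu\in\R^m$, for all $q$ and $m$ (Theorem~\ref{thm:main}). It uses only arithmetic operations and square roots, without case distinctions. For every tolerance $\sigma>0$ and all strictly compatible data, it is real analytic and satisfies
\[
\ba+\bB\bK_\sigma(\ba,\bB)<\zero,\qquad \|\bK_\sigma(\ba,\bB)-\bu^*\|<\sigma,
\]
where $\bu^*$ is the admissible input of least norm. It thus has the generality of~\cite{MCS} and needs neither an optimization problem nor the integrals and rank conditions of~\cite{OCAC}. The key step is a closed-form estimate of how far the constraints are from being incompatible.

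The second contribution is a pair of short formulas for two common situations: one input with any number of constraints (Theorem~\ref{thm:single}), and two constraints with any number of inputs (Theorem~\ref{thm:two}).

The third contribution is a lower bound. No universal formula has fewer than $q$ square roots, even if they are nested (Theorem~\ref{thm:lower}). The single-input formula attains this bound.

Finally, we apply the formulas to safety filtering and safe stabilization. Continuity at the origin under the small control property, proved in~\cite[Thm.~V.4]{OCAC} for one constraint, is obtained for any number of constraints.

\section{Admissible Control Selection}\label{sec:problem}
We work with the control-affine system\footnote{We write $[q]=\{1,\dots,q\}$ and $t_-=\max\{-t,0\}$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_1$ is the sum of absolute values. Vector inequalities are entrywise, $\one$ is the all-ones vector, and $\bI$ is the identity matrix. Lie derivatives are denoted by $\Lie$. The class $\Cc^\ell$ is considered for integers $\ell\geq1$, for $\ell=\infty$, and for real analytic functions. A class-$\mathcal K$ function on $[0,\infty)$, or an extended one on $\R$, is continuous, strictly increasing, and zero at zero.}
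\begin{equation}\label{eq:sys}
\dot\bx=\bff(\bx)+\bg(\bx)\bu,\qquad \bx\in\R^n,\quad\bu\in\R^m,
\end{equation}
where $\bff$ and $\bg$ are smooth. The input is subject to $q\geq1$ constraints
\begin{equation}\label{eq:constraints}
a_i(\bx)+\bb_i(\bx)\bu\le0,\qquad i\in[q].
\end{equation}
We stack the biases $a_i$ in $\ba\in\R^q$ and the normals $\bb_i$, which are row vectors, in $\bB\in\R^{q\times m}$.

\subsection{Control Lyapunov and Control Barrier Functions}
Let $V$ be continuously differentiable, positive definite, and radially unbounded, and let $\alpha$ be of class $\mathcal K$. The \emph{CLF constraint} is~\eqref{eq:constraints} with
\begin{equation}\label{eq:clf}
a_i=\Lie_{\bff}V+\alpha(V),\qquad \bb_i=\Lie_{\bg}V.
\end{equation}
Let $h_i$ be continuously differentiable and $\alpha_i$ of extended class $\mathcal K$. The \emph{CBF constraint} for the set $\{h_i\geq0\}$ is~\eqref{eq:constraints} with
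\begin{equation}\label{eq:cbf}
a_i=-\Lie_{\bff}h_i-\alpha_i(h_i),\qquad \bb_i=-\Lie_{\bg}h_i.
\end{equation}
Polytopic input bounds contribute further rows with constant data. Until Section~\ref{sec:control}, we regard $(\ba,\bB)$ as the independent variable.

\subsection{Problem Statement}
An input is \emph{admissible} if $\ba+\bB\bu\le\zero$, and \emph{strictly admissible} if $\ba+\bB\bu<\zero$. The \emph{strictly compatible} data form the open set
\[
\Fc_{q,m}=\{(\ba,\bB)\mid \ba+\bB\bu<\zero\text{ for some }\bu\in\R^m\}.
\]
This is the largest open set of data on which any selection exists, since an admissible input for $(\ba+\epsilon\one,\bB)$ with $\epsilon>0$ is strictly admissible for $(\ba,\bB)$. We denote the admissible input of least norm by $\bu^*=\bu^*(\ba,\bB)$.

\begin{definition}\ttl{Universal Formula}\label{def:formula}
A \emph{square-root formula} is a finite list of real functions on $\Fc_{q,m}$. Each is a coordinate, a real constant, or the result of one of the following \emph{operations} on earlier entries:
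\begin{enumerate}
\item addition, subtraction, or multiplication;
\item division by an entry that has no zero on $\Fc_{q,m}$;
\item the positive square root of an entry that is positive throughout $\Fc_{q,m}$.
\end{enumerate}
It is a \emph{universal formula} if $m$ designated entries form an input $\bK(\ba,\bB)$ that is admissible for all $(\ba,\bB)\in\Fc_{q,m}$.\hfill$\diamond$
\end{definition}

Every entry of a square-root formula is real analytic on $\Fc_{q,m}$. Sontag's formula, written as $\|\bb\|^2\bb^\top/(a-\sqrt{a^2+\|\bb\|^4})$, is a universal formula for $q=1$.

\begin{problem}\ttl{Closed-Form Selection}\label{prob}
For all $q$ and $m$, construct a universal formula that stays within a prescribed distance of $\bu^*$.\hfill$\bullet$
\end{problem}

Any universal formula generates a family of them,
\begin{equation}\label{eq:scale}
\bK_\sigma(\ba,\bB)=\sigma\bK(\ba,\sigma\bB),\qquad\sigma>0,
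\end{equation}
which is jointly analytic in $(\ba,\bB,\sigma)$ and is strictly admissible if $\bK$ is. Because $\sigma\bu^*(\ba,\sigma\bB)=\bu^*(\ba,\bB)$, it suffices to prove estimates for $\sigma=1$.

Section~\ref{sec:method} presents the method, the two short formulas, and the lower bound. Section~\ref{sec:general} solves Problem~\ref{prob}, and Section~\ref{sec:control} returns to the system~\eqref{eq:sys}.

\section{Finite Weighted Centroid Methodology}\label{sec:method}
As in~\cite{OCAC}, we select inputs by averaging. Our averages run over finitely many points, which need not be admissible themselves. Admissibility will come from the choice of weights.

\subsection{Lifted Constraints and Inverse-Power Weights}
Fix $(\ba,\bB)\in\Fc_{q,m}$ and add the trivial constraint $(a_0,\bb_0)=(-1,\zero)$. No row $(a_i,\bb_i)$ is zero, so for $0\le i,j\le q$ we may define
\begin{equation}\label{eq:lift}
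\begin{gathered}
r_i=\sqrt{a_i^2+\|\bb_i\|^2},\qquad \bw_i=-(a_i,\bb_i)^\top/r_i,\\
G_{ij}=\bw_i^\top\bw_j,\qquad d_{ij}=1+G_{ij}.
\end{gathered}
\end{equation}
This takes $q$ square roots, as $r_0=1$. If $\bu$ is strictly admissible, then $(1,\bu)$ has a positive inner product with each unit vector $\bw_i\in\R^{m+1}$. Hence the \emph{compatibility margin}
\[
\rho=\operatorname{dist}\big(\zero,\operatorname{conv}\{\bw_0,\dots,\bw_q\}\big),
\]
a classical condition measure for linear inequalities~\cite{Goffin}, lies in $(0,1]$. In particular, $d_{ij}=\|\bw_i+\bw_j\|^2/2>0$.

Conversely, suppose that $\by=(y_0,\by')$ satisfies $\bw_i^\top\by>0$ for $0\le i\le q$. Then $y_0>0$, the input $\pi(\by)=\by'/y_0$ is strictly admissible, and
\begin{equation}\label{eq:norm}
\sqrt{1+\|\pi(\by)\|^2}=\|\by\|/y_0.
\end{equation}
Taking for $\by$ a centroid of the $\bw_i$ with weights $p_i>0$ gives
\begin{equation}\label{eq:centroid}
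\bK(\ba,\bB)=\frac{\sum_{i=0}^q p_i\bb_i^\top/r_i}{\sum_{i=0}^q p_ia_i/r_i}.
\end{equation}

We will twice use inverse-power weights, in the manner of Shepard interpolation~\cite{Shepard}, through the following estimate.

\begin{lemma}\ttl{Inverse-Power Weights}\label{lem:power}
For positive numbers $E_1,\dots,E_M$ and an integer $N\geq1$,
\[
\frac{\sum_l E_l^{-N}E_l}{\sum_l E_l^{-N}}\le M^{1/N}\min_l E_l.
\]
\end{lemma}
\begin{proof}
Let $Z$ be the denominator. By H\"older's inequality, the numerator is at most $M^{1/N}Z^{1-1/N}$. Moreover, $Z^{-1/N}\le\min_lE_l$.
\end{proof}

\subsection{Single-Input Case}
For $m=1$, the lifted vectors lie in a plane. We average the sums $\bw_i+\bw_j$ and favor pairs that are nearly opposite.

\begin{theorem}\ttl{Single Input}\label{thm:single}
Let $m=1$, and let $N\geq1$ be an integer with $(3/2)^N\geq\binom{q+1}{2}$. With the weights
\begin{equation}\label{eq:single}
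p_i=\sum_{0\le j\le q,\ j\neq i}d_{ij}^{-N},
\end{equation}
the expression~\eqref{eq:centroid} is a universal formula with $q$ square roots. Its value is strictly admissible, and
\[
\sqrt{1+\|\bK\|^2}\le6\sqrt{1+\|\bu^*\|^2}.
\]
\end{theorem}
\begin{proof}
The $\bw_i$ lie in an open half-plane. Measured from a suitable axis, their angles $\vartheta_i$ therefore lie in an interval $[-\omega,\omega]$ with $0\le\omega<\pi/2$, and both endpoints are attained. Thus $d_*:=\min_{i<j}d_{ij}=2\cos^2\omega$.

Fix $i<j$, and set $\beta=|\vartheta_i-\vartheta_j|/2$ and $\gamma=(\vartheta_i+\vartheta_j)/2$. Then $d_{ij}=2\cos^2\beta$ and $|\gamma|\le\omega-\beta$. For each $l$, we have $|\vartheta_l-\gamma|\le2\omega-\beta<\pi$, so
\begin{align*}
\bw_l^\top(\bw_i+\bw_j)&\geq2\cos\beta\cos(2\omega-\beta)\\
&=2\cos^2\omega-2\sin^2(\omega-\beta).
\end{align*}
Since $0\le\sin(\omega-\beta)\le\sin(\omega+\beta)$, and the product of these two sines is $\cos^2\beta-\cos^2\omega$, it follows that
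\begin{equation}\label{eq:pair}
\bw_l^\top(\bw_i+\bw_j)\geq2d_*-d_{ij}.
\end{equation}

Let $\by$ and $\bar d$ be the averages of $\bw_i+\bw_j$ and of $d_{ij}$ over $i<j$, with weights $d_{ij}^{-N}$. Then $\by$ is a positive multiple of $\sum_ip_i\bw_i$. Lemma~\ref{lem:power} gives $\bar d\le3d_*/2$, so~\eqref{eq:pair} yields $\bw_l^\top\by\geq\cos^2\omega>0$ for all $l$. Hence the denominator in~\eqref{eq:centroid} is nonzero and $\bK=\pi(\by)$ is strictly admissible.

By convexity, $\|\by\|^2\le2\bar d\le6\cos^2\omega$, and so $y_0/\|\by\|\geq\cos\omega/\sqrt6$. The unit vectors that have a nonnegative inner product with every $\bw_l$ form an arc of diameter $2\cos\omega$. This arc contains the normalizations of $\by$ and $(1,\bu^*)$. Comparing their first coordinates,
\[
(1+\|\bu^*\|^2)^{-1/2}\le\frac{y_0}{\|\by\|}+2\cos\omega\le(1+2\sqrt6)\frac{y_0}{\|\by\|}.
\]
The bound follows from~\eqref{eq:norm} and $1+2\sqrt6<6$.
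\end{proof}

\begin{example}[Sontag's Formula]
For $q=1$, we have $p_0=p_1$, and~\eqref{eq:scale} reads
\[
K_\sigma(a,b)=\frac{\sigma^2b}{a-\sqrt{a^2+\sigma^2b^2}}.
\]
Substituting $\sigma^2=b^2$ gives Sontag's formula.\hfill$\bullet$
\end{example}

\subsection{Two Inequality Constraints}
For $q=2$, which covers one CLF together with one CBF, suitable weights come from an exact identity. The square root below is the one that appears in Hadeler's copositivity test for $3\times3$ matrices~\cite{Hadeler}.

\begin{theorem}\ttl{Two Constraints}\label{thm:two}
Let $q=2$, let $m$ be arbitrary, and set
\begin{equation}\label{eq:two}
\Delta=\sqrt{\frac{d_{01}d_{02}d_{12}}{2}},\qquad p_i=\frac{d_{jl}}{d_{jl}+\Delta},
\end{equation}
where $\{i,j,l\}=\{0,1,2\}$. Then~\eqref{eq:centroid} is a universal formula with three square roots. Its value is strictly admissible, and
\[
\sqrt{1+\|\bK\|^2}\le5\sqrt{1+\|\bu^*\|^2}.
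\]
\end{theorem}
\begin{proof}
Put $\xi_i=\Delta/d_{jl}>0$, so that $p_i=1/(1+\xi_i)$ and $\xi_ip_i=1-p_i$. For $i\neq j$, we have
\[
G_{ij}=2\xi_i\xi_j-1,\qquad G_{ii}=(2\xi_i^2-1)+2(1-\xi_i^2).
\]
Let $\by=\sum_ip_i\bw_i$ and $\Sigma=\sum_ip_i<3$. Then
\begin{equation}\label{eq:identity}
\begin{aligned}
\bw_i^\top\by&=2\xi_i(3-\Sigma)-\Sigma+2(1-\xi_i)\\
&=(2-\Sigma)(1+2\xi_i).
\end{aligned}
\end{equation}
Multiplying by $p_i$ gives $p_i\bw_i^\top\by=(2-\Sigma)(2-p_i)$, and summing gives $\|\by\|^2=(2-\Sigma)(6-\Sigma)$. Since $\rho>0$, the vector $\by$ is nonzero, and so $\Sigma<2$. By~\eqref{eq:identity}, $\bK=\pi(\by)$ is well defined and strictly admissible.

The same identities show that
\[
\frac{\|\by\|^2}{p_0y_0}=1+\frac{(2-p_1)+(2-p_2)}{2-p_0}\le5.
\]
Admissibility of $\bu^*$ gives $p_0\le\by^\top(1,\bu^*)\le\|\by\|\sqrt{1+\|\bu^*\|^2}$. Therefore $\|\by\|/y_0\le5p_0/\|\by\|\le5\sqrt{1+\|\bu^*\|^2}$, and we conclude by~\eqref{eq:norm}.
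\end{proof}

\begin{example}[Constraint Switching]
The pair $u\le-a_1$, $u\le-a_2$ is the obstruction discussed in~\cite[Sec.~III-E]{OCAC}, since the binding constraint changes at $a_1=a_2$. The formula of Theorem~\ref{thm:two} is analytic on the whole $(a_1,a_2)$-plane. At $a_1=a_2=0$, for instance, $\Delta=1$, the weights are $(2/3,1/2,1/2)$, and $K=-3/2$.\hfill$\bullet$
\end{example}

\subsection{Necessary Number of Square Roots}
We next show that the count in Theorem~\ref{thm:single} cannot be improved. Stengle~\cite{Stengle} proved a related lower bound for sums of square roots that separate semialgebraic sets. Our proof adapts a standard device from real algebra, namely changing the signs of infinitesimals by a character of the exponent group.

We use two known facts. First, the Hahn series $\sum_\gamma c_\gamma z^\gamma$, with real coefficients and well-ordered support in an ordered abelian group, form an ordered field. The sign of a series is that of its leading term, the one with least exponent. This field is real closed when the group is divisible~\cite{Alling}. Second, by the Tarski--Seidenberg principle, a first-order statement with parameters in a real closed field keeps its truth value in every real closed extension~\cite[Ch.~5]{BCR}.

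\begin{theorem}\ttl{Lower Bound}\label{thm:lower}
For all $q,m\geq1$, every universal formula contains at least $q$ square roots. For $m=1$, the least possible number is exactly $q$.
\end{theorem}
\begin{proof}
Suppose that a universal formula $\bK$ has $r<q$ square roots. Order $\mathbb Q^{q+1}$ lexicographically, with standard basis $e_0,\dots,e_q$ and with the $e_0$-coordinate most significant. Let $\HH$ be the corresponding Hahn field, and let $\HH_0$ be the subfield of series whose exponents have zero $e_0$-coordinate. Both fields are real closed. Over each of them, the formula is therefore defined, admissible, and locally bounded on strictly compatible data.

We evaluate it at
\[
a_i=-z^{e_i},\qquad\bb_i=(t,0,\dots,0),\qquad t=z^{e_0},
\]
for $i\in[q]$. Since $(\ba,\zero)$ is strictly compatible over $\HH_0$, there are positive $C,\epsilon\in\HH_0$ such that $|K_1(\ba,\bB')|\le C$ whenever all entries of $\bB'$ are less than $\epsilon$ in absolute value. This statement transfers to $\HH$. As $t$ is smaller than every positive element of $\HH_0$, we get $|K_1(\ba,\bB)|\le C$. Consequently, the slack $s_i=-a_i-tK_1(\ba,\bB)$ has leading term $z^{e_i}$.

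Let $\gamma_1,\dots,\gamma_r$ be the leading exponents of the $r$ square roots in this evaluation. Let $\Gamma$ be the group generated by these and $e_0,\dots,e_q$. The series supported in $\Gamma$ form a subfield $\HH_\Gamma$, which contains every entry of the formula. Indeed, if the $l$th radicand lies in $\HH_\Gamma$, it equals $cz^{2\gamma_l}(1+\zeta)$ with $c>0$ real and $\zeta\in\HH_\Gamma$ infinitesimal. Its root is $\sqrt c\,z^{\gamma_l}\sum_{j\geq0}\binom{1/2}{j}\zeta^j\in\HH_\Gamma$.

The group $\Gamma$ is free abelian of rank $q+1$, so $\Gamma/2\Gamma$ has dimension $q+1>r+1$ over the field with two elements. Hence there is a nontrivial homomorphism $\chi:\Gamma\to\{\pm1\}$ that equals $1$ at $e_0,\gamma_1,\dots,\gamma_r$. Necessarily $\chi(e_i)=-1$ for some $i\in[q]$. The map
\[
T\Big(\sum_\gamma c_\gamma z^\gamma\Big)=\sum_\gamma\chi(\gamma)c_\gamma z^\gamma
\]
is an automorphism of $\HH_\Gamma$. It fixes $\R$ and $t$, and it sends each of the $r$ square roots to a positive element.

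The data $(T\ba,\bB)$ are strictly compatible, because all normals are equal and nonzero. By induction along the list, each entry of the formula at $(T\ba,\bB)$ is the image under $T$ of the same entry at $(\ba,\bB)$. The $i$th slack at $(T\ba,\bB)$ is thus $Ts_i$, whose leading term is $-z^{e_i}$. This contradicts admissibility. The last assertion follows from Theorem~\ref{thm:single}.
\end{proof}

\section{General Multiple-Constraint Case}\label{sec:general}
For general $q$ and $m$, we average one candidate input for each possible active set. The average must be more accurate when the admissible set is thinner, so the weights have to depend on the margin $\rho$. Since $\rho$ is not a smooth function of the data, we first construct a square-root formula comparable to $\rho^{-2}$.

\subsection{A Closed-Form Compatibility Margin}
For a nonempty $I\subseteq\{0,\dots,q\}$, let $\bG_I=(G_{il})_{i,l\in I}$ and
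\[
\kappa_I=\min\{\bv^\top\bG_I\bv\mid\bv\geq\zero,\ \|\bv\|=1\}.
\]
Since $\|\sum_iv_i\bw_i\|\geq\rho\|\bv\|_1$ for $\bv\geq\zero$, we have $\kappa_I\geq\rho^2$.

The determinant of $\bG_I$ is small when $\kappa_I$ is small, but it also vanishes at harmless dependencies, such as a repeated constraint. We distinguish the two situations through the signs of a regularized inverse. Given $\epsilon>0$, set $\bR=(\bG_I+\epsilon\bI)^{-1}$ and
\begin{equation}\label{eq:phi}
\begin{gathered}
t_I=-1+\sum_{i,l\in I}\Big(1-\frac{R_{il}}{\sqrt{R_{ii}R_{ll}}}\Big),\\
D_I=\det(\bG_I\bR),\qquad\phi_I=t_I+\sqrt{t_I^2+D_I}.
\end{gathered}
\end{equation}
Note that $0\le D_I<1$. Each summand in $t_I$ is nonnegative, because $\bR$ is positive definite. The next lemma is a quantitative relative of the inductive copositivity tests of Cottle, Habetler, and Lemke~\cite{CHL} and of Kaplan~\cite{Kaplan}.

\begin{lemma}\ttl{One Step of the Margin}\label{lem:step}
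Let $|I|=j\geq2$, and suppose that $0<\delta\le\kappa_J$ for every nonempty $J\subsetneq I$. Take $\epsilon=\delta/(4j^2)$ in~\eqref{eq:phi}. Then:
\begin{enumerate}
\item $t_I^2+D_I>0$, $\phi_I>0$, and $1/\phi_I\le3(1+\epsilon/\kappa_I)$;
\item $\epsilon\min\{1,\phi_I\}\le\kappa_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the subscript $I$. The hypothesis says that
\begin{equation}\label{eq:face}
\by^\top\bG\by\geq\delta\|\by\|^2\quad\text{if $\by\geq\zero$ has a zero entry.}
\end{equation}

1) If $t\geq1$, then $\phi\geq2$ and the claims hold. Otherwise $-1\le t<1$, and the summands in $t$ total less than $2$. Each off-diagonal summand occurs twice, so each is less than $1$. Thus all entries of $\bR$ are positive. By Perron's theorem, the largest eigenvalue of $\bR$ has an eigenvector $\bv>\zero$. It belongs to the smallest eigenvalue of $\bG$, which therefore equals $\kappa$.

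Let $\bz\perp\bv$ be another eigenvector of $\bG$, with eigenvalue $\mu\geq\kappa$. For some $\tau\in\R$, the nonzero vector $\bv+\tau\bz$ is nonnegative and has a zero entry. Its Rayleigh quotient is at most $\mu$, so $\mu\geq\delta$ by~\eqref{eq:face}. Consequently,
\[
D\geq\frac{\kappa}{\kappa+\epsilon}\Big(1+\frac1{4j^2}\Big)^{-(j-1)}\geq\frac{15}{16}\,\frac{\kappa}{\kappa+\epsilon}>0.
\]
Now $\phi=D/(\sqrt{t^2+D}-t)\geq D/(1+\sqrt2)$, and the claims follow from $16(1+\sqrt2)/15<3$.

2) We may assume $\kappa\le\epsilon$. Let $\bv$ attain the minimum that defines $\kappa$. As $\kappa<\delta$, \eqref{eq:face} forces $\bv>\zero$. Thus $\bv$ is a local minimizer on the unit sphere, and $\bG\bv=\kappa\bv$. Put
\[
\bA=\bG+\epsilon\bI,\qquad\bR'=\bR-\frac{\bv\bv^\top}{\kappa+\epsilon}.
\]
By the spectral theorem, $\bR'$ is positive semidefinite, $\bR'\bv=\zero$, and $\bR'\bA\bR'=\bR'$. We claim that
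\begin{equation}\label{eq:diag}
R'_{ii}\le v_i^2/(\delta-\kappa),\qquad i\in I.
\end{equation}
Let $\bz$ be the $i$th column of $\bR'$, so that $\bz\perp\bv$ and $\bz^\top\bA\bz=z_i=R'_{ii}$. We may assume $z_i>0$. Choose $\tau$ of least absolute value such that $\by=\bv+\tau\bz$ has a zero entry. Then $\by\geq\zero$, $\|\by\|\geq1$, and $|\tau|\le v_i/z_i$. By~\eqref{eq:face},
\[
\delta+\epsilon\le\by^\top\bA\by=\kappa+\epsilon+\tau^2z_i\le\kappa+\epsilon+v_i^2/z_i,
\]
which proves~\eqref{eq:diag}. It follows that
\[
R_{ii}\le\frac{v_i^2(\delta+\epsilon)}{(\kappa+\epsilon)(\delta-\kappa)}.
\]
Since $\bR'$ is positive semidefinite, we obtain
\begin{align*}
\sum_{i,l}\frac{R_{il}}{\sqrt{R_{ii}R_{ll}}}&\geq\frac1{\kappa+\epsilon}\Big(\sum_i\frac{v_i}{\sqrt{R_{ii}}}\Big)^2\geq j^2\,\frac{\delta-\kappa}{\delta+\epsilon}\\
&\geq j^2(1-2\epsilon/\delta)=j^2-\tfrac12.
\end{align*}
Hence $t\le-1/2$, and $\phi=D/(\sqrt{t^2+D}-t)\le D$. Because $\kappa$ is an eigenvalue of $\bG$, we have $D\le\kappa/(\kappa+\epsilon)$. Therefore $\epsilon\phi\le\kappa$.
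\end{proof}

We apply the lemma to subsets of increasing size. Let $\bar m=\min\{q,m\}+1$ and $\delta_1=1$. For $j=2,\dots,\bar m$, set
\begin{equation}\label{eq:recursion}
\epsilon_j=\frac{\delta_{j-1}}{4j^2},\qquad\delta_j=\epsilon_j\Big(1+\sum_{|I|=j}\frac1{\phi_I}\Big)^{-1},
\end{equation}
where $I\subseteq\{0,\dots,q\}$ and $\phi_I$ is computed with $\epsilon=\epsilon_j$. Finally, let
\begin{equation}\label{eq:L}
L=\bar m/\delta_{\bar m}.
\end{equation}

\begin{proposition}\ttl{Closed-Form Margin}\label{prop:margin}
Equations~\eqref{eq:lift}, \eqref{eq:phi}, \eqref{eq:recursion}, and~\eqref{eq:L} define a square-root formula. There is a constant $C$, depending only on $q$ and $m$, such that
\[
\rho^{-2}\le L\le C\rho^{-2}\quad\text{on }\Fc_{q,m}.
\]
\end{proposition}
\begin{proof}
We show by induction that $0<\delta_j\le\kappa_I$ whenever $1\le|I|\le j$. This holds for $j=1$, since $G_{ii}=1$. Assume it for $j-1$. Part 1) of Lemma~\ref{lem:step} shows that the radicands and denominators in step $j$ are positive. Part 2) gives $\delta_j\le\epsilon_j\min\{1,\phi_I\}\le\kappa_I$ for $|I|=j$. For smaller sets, we use $\delta_j\le\delta_{j-1}$.

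The matrix operations conform to Definition~\ref{def:formula}. Gaussian elimination inverts a positive definite matrix without row exchanges and with positive pivots. The Faddeev--LeVerrier recursion computes a determinant while dividing only by positive integers.

The point of $\operatorname{conv}\{\bw_i\}$ nearest to the origin lies in a supporting hyperplane, which has dimension $m$. By Carath\'eodory's theorem, it equals $\sum_{i\in I}v_i\bw_i$ with $|I|\le\bar m$, $\bv\geq\zero$, and $\|\bv\|_1=1$. Hence
\[
\rho^2\geq\kappa_I\|\bv\|^2\geq\delta_{\bar m}/\bar m=1/L.
\]
For the upper bound, let $M_j=\binom{q+1}{j}$. Part 1) of the lemma and $\kappa_I\geq\rho^2$ give
\[
\delta_j^{-1}\le4j^2(1+3M_j)\,\delta_{j-1}^{-1}+3M_j\rho^{-2}.
\]
Since $\delta_1^{-1}\le\rho^{-2}$, induction completes the proof.
\end{proof}

\subsection{Candidate Inputs and Their Residuals}
For the rest of this section, we replace each row $(a_i,\bb_i)$ by $(a_i,\bb_i)/r_i$. This changes neither the admissible inputs nor $\rho$ and $L$. Define
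\begin{equation}\label{eq:parameters}
\begin{gathered}
\theta=\frac1{2L},\qquad\eta=\frac1{20qL},\qquad\nu=\frac\eta L,\\
\psi(t)=\sqrt{t^2+\eta^2}-t.
\end{gathered}
\end{equation}
Here $\theta$ tightens the constraints, $\nu$ regularizes dependent normals, and $\psi$ is an analytic penalty with
\begin{equation}\label{eq:psi}
2t_-<\psi(t)\le2t_-+\eta.
\end{equation}
To a multiplier $\bl\in\R^q$ we associate an input, a slack, and a \emph{residual}:
\begin{gather}
\bu(\bl)=-\bB^\top\bl,\qquad\bs(\bl)=-\ba-\bB\bu(\bl),\label{eq:us}\\
E(\bl)=\bl^\top\bs(\bl)+L\sum_{i=1}^q\big[\psi(\lambda_i)+\psi(s_i(\bl)-\theta)\big].\label{eq:E}
\end{gather}
The candidates are regularized versions of the active-set solutions in~\cite{BMDP,explicit}. For $I\subseteq[q]$ with $|I|\le m$, let $\ba_I$ and $\bB_I$ consist of the rows indexed by $I$. Let $\bl^I\in\R^q$ vanish outside $I$ and have the entries
\begin{equation}\label{eq:candidate}
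(\bB_I\bB_I^\top+\nu^2\bI)^{-1}(\ba_I+\theta\one)
\end{equation}
on $I$. In particular, $\bl^\emptyset=\zero$.

We need three facts: $L$ bounds the relevant multipliers, the residual bounds the error of a candidate, and some candidate has a small residual.

\begin{lemma}\ttl{A Priori Bounds}\label{lem:bounds}
The slack $\bs^*=-\ba-\bB\bu^*$ satisfies $\zero\le\bs^*\le L\one$. If $\bl\geq\zero$ and $\bl^\top(\bs(\bl)-\theta\one)\le0$, then $\|\bl\|_1\le L/2$. Moreover, the tightened constraints $\ba+\theta\one+\bB\bu\le\zero$ are feasible.
\end{lemma}
\begin{proof}
Let $\bz$ be the point of $\operatorname{conv}\{\bw_i\}$ nearest to the origin. Then $\bw_i^\top\bz\geq\rho^2$ for all $i$, and in particular $z_0\geq\rho^2$. Put $\hat\bu=\pi(\bz)$ and $H=\sqrt{1+\|\hat\bu\|^2}=\rho/z_0$. We have
\[
1\le H\le1/\rho,\qquad\ba+\bB\hat\bu\le-\rho H\one.
\]
The rows have unit norm, so $0\le s_i^*\le\sqrt{1+\|\bu^*\|^2}\le H\le L$. Since $\theta\le\rho^2/2\le\rho H/2$, we also have $\ba+\theta\one+\bB\hat\bu\le-(\rho H/2)\one$, which proves feasibility.

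For $\bl$ as in the statement and $\bu=\bu(\bl)$, the hypothesis reads $\bl^\top(\ba+\theta\one+\bB\bu)\geq0$. Therefore
\begin{align*}
\frac{\rho H}2\|\bl\|_1&\le-\bl^\top(\ba+\theta\one+\bB\hat\bu)\le\bl^\top\bB(\bu-\hat\bu)\\
&=\bu^\top(\hat\bu-\bu)\le\frac{\|\hat\bu\|^2}4\le\frac{H^2}4.
\end{align*}
Thus $\|\bl\|_1\le H/(2\rho)\le1/(2\rho^2)\le L/2$.
\end{proof}

We measure the error of an input by the convex function
\[
\Phi(\bu)=\|\bu-\bu^*\|^2+\frac{3L}2\sum_{i=1}^q(-a_i-\bb_i\bu-\theta)_-,
\]
which is used only in the analysis.

\begin{lemma}\ttl{The Residual Bounds the Error}\label{lem:residual}
For every $\bl\in\R^q$, we have $E(\bl)>\Phi(\bu(\bl))\geq0$.
\end{lemma}
\begin{proof}
The optimality conditions for $\bu^*$ provide $\bl^*\geq\zero$ with $\bu^*=\bu(\bl^*)$ and $\bl^{*\top}\bs^*=0$. By Lemma~\ref{lem:bounds}, $\|\bl^*\|_1\le L/2$. Writing $\bu=\bu(\bl)$ and $\bs=\bs(\bl)$, we find
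\begin{align*}
\|\bu-\bu^*\|^2&=(\bl-\bl^*)^\top(\bs-\bs^*)\\
&=\bl^\top\bs-\bl^\top\bs^*-\bl^{*\top}\bs\\
&\le\bl^\top\bs+L\sum_i(\lambda_i)_-+\frac L2\sum_i(s_i-\theta)_-.
\end{align*}
Hence $\Phi(\bu)\le\bl^\top\bs+2L\sum_i[(\lambda_i)_-+(s_i-\theta)_-]$. By~\eqref{eq:psi}, this is less than $E(\bl)$.
\end{proof}

\begin{lemma}\ttl{A Good Candidate}\label{lem:good}
Some $J\subseteq[q]$ with $|J|\le m$ satisfies $E(\bl^J)\le3/8$.
\end{lemma}
\begin{proof}
Let $\tilde\bu$ be the least-norm solution of the tightened constraints. There is $\tilde\bl\geq\zero$ such that
\[
\tilde\bu=\bu(\tilde\bl),\quad\tilde\bc:=\bs(\tilde\bl)-\theta\one\geq\zero,\quad\tilde\bl^\top\tilde\bc=0.
\]
Applying Carath\'eodory's theorem to the cone of active normals, we may take $\tilde\bl$ to be supported in a set $I$ with $|I|\le m$. By Lemma~\ref{lem:bounds}, $\|\tilde\bl\|_1\le L/2$.

Among the nonnegative vectors supported in $I$, let $\bl$ minimize the strongly convex function
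\[
\tfrac12\|\bB^\top\bl\|^2+\tfrac12\nu^2\|\bl\|^2-(\ba+\theta\one)^\top\bl,
\]
and let $J$ be the support of $\bl$. The gradient $\bc=\bs(\bl)-\theta\one+\nu^2\bl$ is nonnegative on $I$ and zero on $J$. The latter means that $\bl=\bl^J$. It also gives $\bl^\top(\bs(\bl)-\theta\one)=-\nu^2\|\bl\|^2\le0$. By Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:gap}
\bl^\top\bs(\bl)\le\theta\|\bl\|_1\le\theta L/2=1/4.
\end{equation}

Next, $(\bl-\tilde\bl)^\top(\bc-\tilde\bc)=-\tilde\bl^\top\bc-\bl^\top\tilde\bc\le0$. Expanding the left side gives
\[
\|\bu(\bl)-\tilde\bu\|^2\le\nu^2\bl^\top(\tilde\bl-\bl)\le\frac{\nu^2\|\tilde\bl\|^2}4\le\frac{\eta^2}{16}.
\]
Since $\|\bb_i\|\le1$ and $\tilde\bc\geq\zero$, we get $s_i(\bl)-\theta\geq-\eta/4$ for every $i\in[q]$. By~\eqref{eq:psi}, $\psi(s_i(\bl)-\theta)\le3\eta/2$ and $\psi(\lambda_i)\le\eta$. Together with~\eqref{eq:gap}, this yields $E(\bl)\le1/4+5qL\eta/2=3/8$.
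\end{proof}

\subsection{The Universal Formula}
The number of candidates is
\[
P=\sum_{j=0}^{\min\{q,m\}}\binom qj\le\min\{2^q,(q+1)^m\}.
\]
With $N=\lceil\log_2P\rceil$, we take their weighted centroid
\begin{equation}\label{eq:main}
\bK(\ba,\bB)=\frac{\sum_{|I|\le m}E(\bl^I)^{-N}\,\bu(\bl^I)}{\sum_{|I|\le m}E(\bl^I)^{-N}},
\end{equation}
where the right side is computed from the normalized rows.

\begin{theorem}\ttl{Any Number of Constraints and Inputs}\label{thm:main}
For all $q,m\geq1$, the expression~\eqref{eq:main} is a universal formula with $O(qm^3P)$ operations. Its scaled version~\eqref{eq:scale} is real analytic on $\Fc_{q,m}\times(0,\infty)$, and on this set
\begin{equation}\label{eq:conclusion}
\ba+\bB\bK_\sigma<\zero,\qquad\|\bK_\sigma-\bu^*\|<\sigma.
\end{equation}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:margin}, the parameters $L$, $\theta$, $\eta$, and $\nu$ are positive and are given by a square-root formula. The matrices inverted in~\eqref{eq:candidate} are thus positive definite, and the radicand of $\psi$ is positive. The residuals are positive by Lemma~\ref{lem:residual}. Hence~\eqref{eq:main} is a square-root formula, and analyticity follows.

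Write $E_I=E(\bl^I)$. Convexity of $\Phi$ and Lemmas~\ref{lem:residual}, \ref{lem:power}, and~\ref{lem:good} give
\[
\Phi(\bK)<\frac{\sum_IE_I^{-N}E_I}{\sum_IE_I^{-N}}\le P^{1/N}\min_IE_I\le\frac34.
\]
In particular, $\|\bK-\bu^*\|<1$. For each $i\in[q]$, we also get
\[
(-a_i-\bb_i\bK-\theta)_-<\frac1{2L}=\theta,
\]
which means that $a_i+\bb_i\bK<0$. This proves~\eqref{eq:conclusion} for $\sigma=1$. The general case follows from~\eqref{eq:scale}.

It remains to count operations. Computing~\eqref{eq:lift} takes $O(q^2m)$, and $q\le P$. A set of size $j$ in~\eqref{eq:recursion} costs $O(j^4)$. Since $j\binom{q+1}j=(q+1)\binom q{j-1}$, all these sets together cost $O(qm^3P)$. Each of the $P$ terms of~\eqref{eq:main} costs $O(m^3+qm+N)$, and $N\le q$.
\end{proof}

\begin{remark}\ttl{Size and Conditioning}
For fixed $m$, the formula takes $O(q^{m+1})$ operations, however close the constraints are to being incompatible. Its size is exponential when $m$ and $q$ grow together. The constants in~\eqref{eq:recursion} and~\eqref{eq:parameters} are conservative. By Proposition~\ref{prop:margin}, the smoothing parameter $\eta$ is comparable to $\rho^2$, but the factor can be small and the derivatives of~\eqref{eq:main} correspondingly large. We have not studied floating-point evaluation. When they apply, the weights~\eqref{eq:single} and~\eqref{eq:two} avoid these constants.\hfill$\bullet$
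\end{remark}

\section{Corollaries for Stabilization and Safety}\label{sec:control}
We now let the data depend on the state. Let $\Sc$ be the intersection of the sets $\{h_i\geq0\}$ over the CBF constraints~\eqref{eq:cbf} that occur in~\eqref{eq:constraints}, with $\Sc=\R^n$ if there are none. Let $\Dc$ be the set of states at which $(\ba(\bx),\bB(\bx))\in\Fc_{q,m}$.

\subsection{Safety Filtering with CBFs}
Given a nominal controller $\bk_{\rm d}$, the QP filter $\bk_{\rm QP}(\bx)$ is the admissible input nearest to $\bk_{\rm d}(\bx)$. It can be smoothed with any prescribed error and without relaxing a constraint.

\begin{corollary}\ttl{Smooth Safety Filters}\label{cor:safe}
Suppose that $\ba$, $\bB$, $\bk_{\rm d}$, and $\sigma:\R^n\to(0,\infty)$ are $\Cc^\ell$, and that $\Sc\subseteq\Dc$. With $\bK$ given by~\eqref{eq:main}, the controller
\[
\bk(\bx)=\bk_{\rm d}(\bx)+\bK_{\sigma(\bx)}\big(\ba(\bx)+\bB(\bx)\bk_{\rm d}(\bx),\bB(\bx)\big)
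\]
is $\Cc^\ell$ and strictly admissible on the open set $\Dc$. It satisfies $\|\bk(\bx)-\bk_{\rm QP}(\bx)\|<\sigma(\bx)$ and makes $\Sc$ forward invariant.
\end{corollary}
\begin{proof}
All claims except invariance follow from Theorem~\ref{thm:main}, applied to the variable $\bu-\bk_{\rm d}(\bx)$. At a point of $\Sc$ where $h_i=0$, strict admissibility gives $\dot h_i>0$. A solution through any point of $\Sc$ therefore remains in $\Sc$ for some positive time. Since $\Sc$ is closed, it remains there for as long as it exists.
\end{proof}

\subsection{Safe Stabilization with a CLF and Several CBFs}
The CLF constraint cannot hold strictly at the origin, so this point needs separate treatment. We say that the constraints have the \emph{small control property} if, for every $\epsilon>0$, all sufficiently small states $\bx\neq\zero$ have an admissible input of norm less than $\epsilon$. Following the scaling idea of~\cite[Thm.~V.4]{OCAC}, we let $\sigma$ vanish at the origin.

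\begin{corollary}\ttl{Safe Stabilization}\label{cor:stab}
Suppose that~\eqref{eq:constraints} includes a CLF constraint~\eqref{eq:clf}, that $\bff(\zero)=\zero$, and that $\ba$ and $\bB$ are $\Cc^\ell$ away from the origin. Assume that the origin is interior to $\Sc$ and that $\Sc\setminus\{\zero\}\subseteq\Dc$. Let $\bK$ be any applicable formula from Theorem~\ref{thm:single}, \ref{thm:two}, or~\ref{thm:main}. Set $\bk(\zero)=\zero$ and
\[
\bk(\bx)=\bK_{\|\bx\|^2}(\ba(\bx),\bB(\bx)),\qquad\bx\in\Dc\setminus\{\zero\}.
\]
Then:
\begin{enumerate}
\item $\bk$ is $\Cc^\ell$ and strictly admissible on $\Dc\setminus\{\zero\}$;
\item $\Sc$ is forward invariant, and the origin is asymptotically stable and attracts all of $\Sc$;
\item $\bk$ is continuous at the origin if and only if the small control property holds.
\end{enumerate}
\end{corollary}
\begin{proof}
Part 1) follows from the respective theorem and~\eqref{eq:scale}. Away from the origin, solutions stay in $\Sc$ as in Corollary~\ref{cor:safe}, and they satisfy $\dot V\le-\alpha(V)$. Each solution is thus confined to a compact sublevel set of $V$. It either reaches the origin and stays there, or exists for all time and converges to the origin. Since $V$ is positive definite and nonincreasing along solutions, the origin is stable. This proves 2).

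The small control property says that $\bu^*(\ba(\bx),\bB(\bx))\to\zero$ as $\bx\to\zero$. For each of the three formulas,
\[
\|\bu^*\|\le\|\bk(\bx)\|\le6\big(\|\bu^*\|+\|\bx\|^2\big),
\]
which proves 3).
\end{proof}

Suppose that every constraint other than the CLF constraint has continuous data at the origin, with $a_i(\zero)<0$. This holds for CBFs with $h_i(\zero)>0$ and for input bounds that $\bu=\zero$ satisfies strictly. All small inputs then satisfy these constraints at all small states. In this case, the usual small control property of the CLF alone is enough for continuity.

\section{Conclusion}
Strict compatibility alone suffices for an explicit, real analytic universal formula, for any number of affine constraints and inputs. The formula approximates the minimum-norm controller to any tolerance and inherits its continuity at the origin. For a single input, the least number of square roots equals the number of constraints.

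Two questions on size are left open. For $m,q\geq2$, we have not determined the least number of square roots; when $q=2$, it is two or three. We also do not know whether there is a universal formula of size polynomial in both $m$ and $q$. Strongly polynomial algorithms for linear programming have recently been announced (see~\cite{LP}), but they use comparisons, which Definition~\ref{def:formula} excludes.

\begin{thebibliography}{99}
\bibitem{FK} R.~A. Freeman and P.~V. Kokotovi\'c, \emph{Robust Nonlinear Control Design: State-Space and Lyapunov Techniques}. Birkh\"auser, 1996.
\bibitem{AXGT} A.~D. Ames, X.~Xu, J.~W. Grizzle, and P.~Tabuada, ``Control barrier function based quadratic programs for safety critical systems,'' \emph{IEEE Trans. Autom. Control}, vol.~62, no.~8, pp.~3861--3876, 2017.
\bibitem{BMDP} A.~Bemporad, M.~Morari, V.~Dua, and E.~N. Pistikopoulos, ``The explicit linear quadratic regulator for constrained systems,'' \emph{Automatica}, vol.~38, no.~1, pp.~3--20, 2002.
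\bibitem{explicit} P.~Mestres, S.~S. Mousavi, P.~Ong, L.~Yang, E.~Da\c{s}, J.~W. Burdick, and A.~D. Ames, ``Explicit control barrier function-based safety filters and their resource-aware computation,'' arXiv:2512.10118, 2025.
\bibitem{MAC} P.~Mestres, A.~Allibhoy, and J.~Cort\'es, ``Regularity properties of optimization-based controllers,'' \emph{Eur. J. Control}, vol.~81, 2025.
\bibitem{backstep} A.~J. Taylor, P.~Ong, T.~G. Molnar, and A.~D. Ames, ``Safe backstepping with control barrier functions,'' in \emph{IEEE Conf. Decision and Control}, 2022.
\bibitem{Artstein} Z.~Artstein, ``Stabilization with relaxed controls,'' \emph{Nonlinear Anal.}, vol.~7, no.~11, pp.~1163--1173, 1983.
\bibitem{OC} P.~Ong and J.~Cort\'es, ``Universal formula for smooth safe stabilization,'' in \emph{IEEE Conf. Decision and Control}, 2019.
\bibitem{Sontag} E.~D. Sontag, ``A `universal' construction of Artstein's theorem on nonlinear stabilization,'' \emph{Syst. Control Lett.}, vol.~13, pp.~117--123, 1989.
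\bibitem{LS} Y.~Lin and E.~D. Sontag, ``A universal formula for stabilization with bounded controls,'' \emph{Syst. Control Lett.}, vol.~16, pp.~393--397, 1991.
\bibitem{COBA} M.~H. Cohen, P.~Ong, G.~Bahati, and A.~D. Ames, ``Characterizing smooth safety filters via the implicit function theorem,'' \emph{IEEE Control Syst. Lett.}, vol.~7, 2023.
\bibitem{WK} B.~Wang and M.~Krsti\'c, ``Universal formula families for safe stabilization of single-input nonlinear systems,'' arXiv:2603.22654, 2026.
\bibitem{MCS} P.~Mestres, J.~Cort\'es, and E.~D. Sontag, ``Universal formulas for safe control and their neural network approximations,'' arXiv:2505.24744, 2025.
\bibitem{OCAC} P.~Ong, M.~H. Cohen, A.~D. Ames, and J.~Cort\'es, ``Construction of universal safe stabilizing formulas with weighted centroid methodology,'' arXiv:2611.29089, 2026.
\bibitem{Efroymson} G.~A. Efroymson, ``The extension theorem for Nash functions,'' in \emph{G\'eom\'etrie Alg\'ebrique R\'eelle et Formes Quadratiques}, Lecture Notes in Math., vol.~959. Springer, 1982.
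\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{Mostowski} T.~Mostowski, ``Some properties of the ring of Nash functions,'' \emph{Ann. Scuola Norm. Sup. Pisa}, vol.~3, pp.~245--266, 1976.
\bibitem{Goffin} J.-L. Goffin, ``The relaxation method for solving systems of linear inequalities,'' \emph{Math. Oper. Res.}, vol.~5, no.~3, pp.~388--414, 1980.
\bibitem{Shepard} D.~Shepard, ``A two-dimensional interpolation function for irregularly-spaced data,'' in \emph{Proc. 23rd ACM National Conf.}, 1968, pp.~517--524.
\bibitem{Hadeler} K.~P. Hadeler, ``On copositive matrices,'' \emph{Linear Algebra Appl.}, vol.~49, pp.~79--89, 1983.
\bibitem{Stengle} G.~Stengle, ``A lower bound for the complexity of separating functions,'' \emph{Rocky Mountain J. Math.}, vol.~14, no.~4, 1984.
\bibitem{Alling} N.~L. Alling, \emph{Foundations of Analysis over Surreal Number Fields}. North-Holland, 1987.
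\bibitem{CHL} R.~W. Cottle, G.~J. Habetler, and C.~E. Lemke, ``On classes of copositive matrices,'' \emph{Linear Algebra Appl.}, vol.~3, pp.~295--310, 1970.
\bibitem{Kaplan} W.~Kaplan, ``A test for copositive matrices,'' \emph{Linear Algebra Appl.}, vol.~313, pp.~203--206, 2000.
\bibitem{LP} ``Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations,'' arXiv:2612.15390, 2026.
\end{thebibliography}

\end{document}
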